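# A dimension-free Berry–Esseen theorem for dissociated sums of random vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W=\sum_iX_i$ be a sum of centred random vectors in $\mathbb R^d$ with $\operatorname{Cov}W=I$. Suppose the summands have a dependency graph of maximum degree $q-1$. We prove that the normal approximation error of $W$ over all convex sets is at most $Cq^2\sum_i\mathbb E|X_i|^3$, where $C$ is an absolute constant. The bound has no dimension factor, no logarithm and no boundedness assumption, and it is optimal up to the value of $C$. The full theorem needs only second moments and allows neighbourhoods of very different sizes.

## 1. Introduction

Let $V$ be a finite set with a reflexive, symmetric relation $\sim$. For $T\subset V$ put $N(T)=\{j: j\sim i\text{ for some }i\in T\}$, and let $q=\max_i|N(\{i\})|$. Let $(X_i)_{i\in V}$ be centred random vectors in $\mathbb R^d$, and write $W=\sum_iX_i$ and $X_T=(X_i)_{i\in T}$. We assume:

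**(D)** For every $T\subset V$ with $|T|\le4$, the family $X_T$ is independent of $(X_j)_{j\notin N(T)}$.

Every dependency graph satisfies (D). Throughout, $Z\sim N(0,I)$, the norm $|\cdot|$ is Euclidean, and
$$d_c(U,U')=\sup_{A\text{ convex Borel}}|\mathbb P(U\in A)-\mathbb P(U'\in A)|.$$

### Previous results

The main theorem of Temčinas, Nanda and Reinert [12, Theorem 1.2] extends the work of Barbour, Karoński and Ruciński [2] to vectors of dissociated sums. For a test function with third partial derivatives bounded by one, it bounds the normal approximation error by a sum $B$ of mixed third moments over connected triples. For convex sets they deduce
$$d_c(W,Z)\le Cd^{3/16}B^{1/4}.$$
We quote this with $\operatorname{Cov}W=I$. Some normalisation is necessary, because shrinking $W$ sends $B$ to zero without changing the convex distance to the matching Gaussian.

With the same normalisation, the best bounds on $d_c(W,Z)$ that I know are these.

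- **Bounded dependent vectors.** If $|X_i|\le b$, Fang [5] gives $Cd^{1/4}q^2|V|b^3$. This removed a logarithm from the bound of Rinott and Rotar [11].
- **Unbounded dependent vectors.** For $n$ summands with bounded neighbourhoods, Chen and Fang [4] obtain bounds of typical order $O_d(n^{-1/2}\log n)$ under third moments and $O_d(n^{-1/2})$ under fourth moments.
- **Dependency graphs with $d=1$.** Janisch [8] recently proved the bound $C\sum_i\mathbb E\min(q|X_i|^2,q^2|X_i|^3)$. This settled conjectures of Raič and of Janisch and Lehéricy.
- **Independent vectors.** Ling [9] and Zhilova [13] recently proved the bound $C\sum_i\mathbb E|X_i|^3$. This removed the factor $d^{1/4}$ of Bentkus [3] and Raič [10].

### New results

Call positive weights $(\pi_i)_{i\in V}$ *admissible* if $\sum_{j\sim i}\pi_j\le1$ for every $i$. The weights $\pi_i=1/q$ are always admissible.

**Theorem 1.** *There is an absolute constant $C$ such that the following holds in every dimension. If the $X_i$ are centred, square-integrable and satisfy (D), if $\operatorname{Cov}W=I$, and if $\pi$ is admissible, then*
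$$d_c(W,Z)\le C\sum_i\mathbb E\min\Big(\frac{|X_i|^2}{\pi_i},\frac{|X_i|^3}{\pi_i^2}\Big).$$
*In particular, $d_c(W,Z)\le Cq^{p-1}\sum_i\mathbb E|X_i|^p$ for $2<p\le3$.*

For a general covariance $\Sigma$, apply the theorem to $\Sigma^{-1/2}X_i$. If $\Sigma$ is singular, use the Moore–Penrose inverse and work in the range of $\Sigma$.

Up to the constant, the case $d=1$ contains Janisch's theorem, and the case $q=1$ contains the third-moment theorem of Ling and Zhilova. Under (D), Theorem 1 removes both the boundedness assumption and the factor $d^{1/4}$ from Fang's bound. For general graphs I know of no earlier bound $C(d)\,q^2\sum_i\mathbb E|X_i|^3$ in any dimension $d\ge2$.

The next corollary gives the direct comparison with [12].

**Corollary 2.** *In the setting of Theorem 1, let $m_i=(\mathbb E|X_i|^3)^{1/3}<\infty$ and*
$$\bar B=\Big(\sum_im_i\Big)\max_i\Big(\sum_{j\sim i}m_j\Big)^2.$$
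*Then $d_c(W,Z)\le C\bar B$.*

Hölder's inequality gives $B\le\frac76\bar B$. So the rate $\bar B$, which [12] yields for three times differentiable test functions, holds for indicators of convex sets. It replaces $d^{3/16}\bar B^{1/4}$.

Here is an application to random clique complexes.

**Corollary 3.** *Fix $p\in(0,1)$ and $k\ge1$. In the clique complex of $G(n,p)$, let $L_v$ be the number of $(k-1)$-simplices in the link of the vertex $v$. For $d\le n$, the vector $L=(L_1,\dots,L_d)$ satisfies*
$$d_c\big(L,N(\mathbb EL,\operatorname{Cov}L)\big)\le C_{k,p}\,d/\sqrt n.$$

With the same decomposition, [5] gives $d^{5/4}/\sqrt n$.

**Sharpness.** In the first coordinate take $m$ independent signs, repeat each $q$ times, and divide by $q\sqrt m$. Fill the other coordinates with sufficiently many small independent Gaussian summands. Then $q^2\sum_i\mathbb E|X_i|^3\le2m^{-1/2}$, while some hyperplane has probability of order $m^{-1/2}$. So Theorem 1 is sharp up to $C$ for every $d$ and $q$.

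**Scope.** Condition (D) concerns sets of up to four indices, whereas [12] imposes conditions on pairs and [5] on triples. All the examples in those papers have dependency graphs. Our bound uses moments of individual summands, and we do not prove $d_c\le CB$ for the mixed-moment quantity $B$ itself. We have not optimised $C$.

### Method

We prove a more general statement, because its hypotheses survive conditioning. A *system* is a family of pairs $(X_i,R_i)_{i\in V}$ of random vectors in $\mathbb R^d$ such that:

- each $X_i$ is centred;
- $X_T$ is independent of $(X_j,R_j)_{j\notin N(T)}$ whenever $|T|\le4$;
- the quantities $\beta=\sum_i\pi_i^{-2}\mathbb E|X_i|^3$ and $\eta=\sum_i\mathbb E|R_i|$ are finite.

The *covariance* of the system is $\operatorname{Cov}(\sum_iX_i)$.

**Theorem 4.** *For admissible $\pi$, every system with covariance $I$ satisfies*
$$d_c\Big(\sum_i(X_i+R_i),Z\Big)\le C(\beta+\eta),$$
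*where $C$ is absolute.*

The proof uses the neighbourhood expansion of [2], the smoothing function of [3], and a self-bounding argument in the tradition of Götze [7]. Direction-dependent smoothing, controlled by Ball's inequality on slices, appears in Ling [9]. Induction after deleting neighbourhoods appears in Janisch [8]. The gain from Hilbert–Schmidt norms is in the spirit of Fang and Koike [6].

The proofs in [9, 13] split the sum into independent blocks and resample summands, which is not possible here. We use two other devices. The first is an interpolation that moves different directions at different speeds, and moves a summand in a given direction only if the summand is small enough. The second is the family $(R_i)$, which absorbs the neighbours of the variables on which we condition.

## 2. Preliminaries

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. For a tensor $\Lambda$, the norm $|\Lambda|$ is the Hilbert–Schmidt norm, and $\Lambda[x_1,\dots,x_k]=\langle\Lambda,x_1\otimes\dots\otimes x_k\rangle$. Put $A\ominus F=\{x:x+F\subset A\}$. By inner regularity, closed convex sets suffice in the definition of $d_c$.

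We use two published facts.

**(F1)** (Ball [1]; see also [10, Proposition 1.1 and Theorem 1.2].) Let $A\subset\mathbb R^m$ be closed and convex, and let $F$ be the centred closed ball of radius $s$. Then $(A+F)\setminus A$ and $A\setminus(A\ominus F)$ each have standard Gaussian measure at most $4m^{1/4}s$.

**(F2)** (Bentkus [3, Lemma 2.3].) There is a nonincreasing $\psi:[0,\infty)\to[0,1]$, with $\psi(0)=1$ and $\psi(1)=0$, with the following property. For every nonempty closed convex set $A$ in a Euclidean space, $\psi(\operatorname{dist}(\cdot,A))$ has an $8$-Lipschitz gradient of norm at most $2$.

A *chain* is a sequence $\mathbf i=(i_1,\dots,i_k)$ with $i_{l+1}\in N(\{i_1,\dots,i_l\})$ for each $l<k$. Write $\pi_{\mathbf i}=\prod_l\pi_{i_l}$. The symbols $N(\mathbf i)$ and $X_{\mathbf i}$ refer to the set of entries of $\mathbf i$. For chains of a fixed length $k\le5$, any position $l$ and any $j\in V$,
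$$\sum_{\mathbf i:\,i_l=j}\pi_{\mathbf i}\le24\pi_j.\tag{1}$$
To see this, assign to each position after the first an earlier position with an adjacent entry. This gives one of $(k-1)!$ trees. For each tree, sum out leaves one at a time until only position $l$ remains. By admissibility, each sum costs a factor of at most one.

If each $\zeta_i$ is a centred, square-integrable function of $X_i$, then
$$\mathbb E\Big|\sum_i\pi_i\zeta_i\Big|^2=\sum_{i\sim j}\pi_i\pi_j\mathbb E\langle\zeta_i,\zeta_j\rangle\le\sum_i\pi_i\mathbb E|\zeta_i|^2.\tag{2}$$

## 3. Proof of Theorem 4

Fix $V,\sim,\pi,d$, and numbers $\delta>0$ and $0<\theta\le2^{-13}$. No implied constant will depend on them. Let $K$ be the least constant such that every system with covariance $I$ satisfies
$$d_c\Big(\sum_i(X_i+R_i),Z\Big)\le K(\delta+\beta/\theta+\eta).$$
Then $K\le1/\delta<\infty$. By a linear change of variables, every system with covariance $\Sigma'\succeq I/16$ satisfies
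$$d_c\Big(\sum_i(X_i+R_i),N(0,\Sigma')\Big)\le64K(\delta+\beta/\theta+\eta).\tag{3}$$

Now fix a system with covariance $I$, and put
$$\varepsilon=\delta+\beta/\theta,\qquad\Delta=\varepsilon+K(\varepsilon+\eta),\qquad U_0=\sum_i(X_i+R_i).$$
We shall prove
$$d_c(U_0,Z)\lesssim\varepsilon+\eta+\theta\Delta.\tag{4}$$
This gives $K\le C_1(1+\theta K)$ with $C_1$ absolute. Choosing $\theta=\min(2^{-13},1/(2C_1))$ gives $K\le2C_1$. Letting $\delta\to0$ then proves the theorem.

In proving (4) we may assume $\varepsilon\le1$. Note that $\beta\le\theta\varepsilon$. Put
$$\xi_i=X_i/\pi_i,\qquad r_i=|\xi_i|+\mathbb E|\xi_i|,\qquad\text{so that}\qquad\sum_i\pi_i\mathbb Er_i^3\le8\beta.$$

### Step 1. Blocks of directions and smoothing

The positive semidefinite matrix $M=\sum_i\pi_i\mathbb E\big(|\xi_i|\,\xi_i\xi_i^{\mathsf T}\big)$ has trace $\beta$. Its $k$-th largest eigenvalue is therefore at most $\beta/k$. Choose a corresponding orthonormal eigenbasis $(e_k)$.

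For $n\ge0$, let $H_n$ be spanned by the $e_k$ with $2^{30n}\le k<2^{30(n+1)}$, and let $P_n$ be the orthogonal projection onto $H_n$. Only finitely many $H_n$ are nonzero. For unit vectors $u\in H_n$,
$$\sum_i\pi_i\mathbb E|\langle\xi_i,u\rangle|^3\le\sum_i\pi_i\mathbb E\big(|\xi_i|\langle\xi_i,u\rangle^2\big)\le2^{-30n}\beta.\tag{5}$$

For $0<t\le1$ define
$$\varepsilon_n=2^{-8n}\varepsilon,\qquad v_n=2^{9n},\qquad g_n(t)=\min(v_nt,1),$$
$$\|x\|_*^2=\sum_n\frac{|P_nx|^2}{\varepsilon_n^2},\qquad\|x\|_t^2=\sum_n\frac{|P_nx|^2}{g_n(t)}\le\frac{|x|^2}{t}.$$

Let $\mathcal E$ be the closed unit ball of $\|\cdot\|_*$. It lies in the Minkowski sum of the balls of radius $\varepsilon_n$ in $H_n$. Add these balls to a closed convex set $A$ one at a time, applying (F1) on each slice parallel to $H_n$. Do the same with $\ominus$. This gives
$$\mathbb P\big(Z\in(A+\mathcal E)\setminus(A\ominus\mathcal E)\big)\le8\sum_n2^{7.5(n+1)}\varepsilon_n\lesssim\varepsilon.\tag{6}$$
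The bound $\lesssim\varepsilon$ also holds for every Gaussian vector with covariance $\succeq I/16$ and arbitrary mean. Indeed, such a vector is $Z/4$ plus an independent vector.

For nonempty $A$, let $h_A$ be the function in (F2), formed with the norm $\|\cdot\|_*$. Put $h_\varnothing=0$. We have
$$\mathbf 1_{A\ominus\mathcal E}\le h_{A\ominus\mathcal E}\le\mathbf 1_A\le h_A\le\mathbf 1_{A+\mathcal E}.$$
By (6), it suffices to fix $h=h_A$ and show that
$$|\mathbb Eh(U_0)-\mathbb Eh(Z)|\lesssim\varepsilon+\eta+\theta\Delta.\tag{7}$$

Let $S=(A+\mathcal E)\setminus A$. After redefining the Hessian on a null set, we have everywhere
$$|\nabla^ph(y)[x_1,\dots,x_p]|\le8\cdot\mathbf 1_S(y)\prod_{l\le p}\|x_l\|_*,\qquad p=1,2.\tag{8}$$
For a random vector $U$, put $\sigma(U)=\sup_z\mathbb P(U+z\in S)$. Since $S$ is a difference of nested convex sets,
$$\sigma(U)\lesssim\varepsilon+d_c(U,N(0,\Sigma'))\qquad\text{whenever }\Sigma'\succeq I/16.\tag{9}$$

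### Step 2. The interpolation

Define
$$\xi_i'=\sum_n\mathbf 1\{|\xi_i|\le2^{-20n}\varepsilon\}\,P_n\xi_i,\qquad z_i=\xi_i'-\mathbb E\xi_i',\qquad D_t=\tfrac14\sum_ng_n(t)P_n,$$
$$y_i=\xi_i-D_tz_i,\qquad a_i=\dot D_tz_i.$$
The dependence of $y_i$ and $a_i$ on $t$ is suppressed. The derivative $\dot D_t=\frac14\sum_nv_n\mathbf 1\{v_nt<1\}P_n$ exists for all but finitely many $t$.

The vectors $y_i,z_i,a_i$ are centred functions of $X_i$. All the operations above act by scalars on each $H_n$, so
$$|y_i|,\ |z_i|\le r_i,\qquad|\langle y_i,u\rangle|,\ |\langle z_i,u\rangle|\le|\langle\xi_i,u\rangle|+\mathbb E|\langle\xi_i,u\rangle|\quad(u\in H_n).\tag{10}$$

If $P_n\xi_i'\ne0$, then $|\xi_i|\le\varepsilon$ and $v_n/\varepsilon_n=2^{17n}/\varepsilon\le(\varepsilon/|\xi_i|)^{17/20}/\varepsilon$. Hence $\|\dot D_t\xi_i'\|_*\le\frac14\min(1,|\xi_i|/\varepsilon)^{3/20}$. Jensen's inequality now gives
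$$\|a_i\|_*\le\min(1,r_i/\varepsilon)^{3/20}\le1.\tag{11}$$

Let $\Sigma_t=\operatorname{Cov}(\sum_i\pi_iy_i)$ and $\Gamma_t=I-\Sigma_t$.

**Lemma 5.** *We have $\Sigma_t\succeq I/4$ and $\Gamma_t\succeq D_t/4$.*

*Proof.* Let $W'=\sum_i\pi_i(\xi_i-z_i)$. Then $\sum_i\pi_iy_i=(I-D_t)W+D_tW'$. For a unit vector $u\in H_n$, (2) and (5) give
$$\mathbb E\langle W',u\rangle^2\le\sum_i\pi_i\mathbb E\big(\langle\xi_i,u\rangle^2\mathbf 1\{|\xi_i|>2^{-20n}\varepsilon\}\big)\le2^{-10n}\beta/\varepsilon\le2^{-10n}\theta.$$

Now let $u$ be any unit vector. Put $\kappa=\langle D_tu,u\rangle\in[t/4,1/4]$ and $d_n=g_n(t)/4\le2^{9n}\kappa$. By the triangle and Cauchy–Schwarz inequalities,
$$\|\langle D_tW',u\rangle\|_{L^2}\le\sqrt\theta\sum_n2^{-5n}d_n|P_nu|\le\sqrt{\theta\kappa}\sum_n2^{-n/2}\sqrt{d_n}\,|P_nu|\le\sqrt{2\theta}\,\kappa\le\kappa/4.$$
Also $\|\langle(I-D_t)W,u\rangle\|_{L^2}=|(I-D_t)u|$ lies in $[1-\kappa,1-\kappa/2]$. Therefore
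$$1-5\kappa/4\le\langle\Sigma_tu,u\rangle^{1/2}\le1-\kappa/4,$$
which gives both claims. ∎

Take $Z$ independent of the system, and set
$$Y_i=\pi_iy_i+R_i,\qquad U_t=\sum_iY_i,\qquad f_t(y)=\mathbb Eh(y+\Gamma_t^{1/2}Z),\qquad\Phi(t)=\mathbb Ef_t(U_t).$$
The function $\Phi$ is continuous and piecewise $C^1$ on $(0,1]$, and $\Phi(0+)=\mathbb Eh(U_0)$. Since $\partial_tf_t=\frac12\langle\dot\Gamma_t,\nabla^2f_t\rangle$,
$$-\Phi'(t)=\sum_i\pi_i\mathbb E\nabla f_t(U_t)[a_i]-\sum_{i\sim j}\pi_i\pi_j\big\langle\mathbb E(a_i\otimes y_j),\mathbb E\nabla^2f_t(U_t)\big\rangle.\tag{12}$$

### Step 3. Derivative bounds and conditioning

Let $\varphi$ be the standard Gaussian density. For a tensor $\Lambda$ of order $m\le4$, put
$$Q(\Lambda)=\big\langle(\Gamma_t^{-1/2})^{\otimes m}\Lambda,\ (-1)^m\nabla^m\varphi(Z)/\varphi(Z)\big\rangle.$$
Orthogonality of Hermite polynomials and Lemma 5 give
$$\mathbb EQ(\Lambda)^2\le m!\,|(\Gamma_t^{-1/2})^{\otimes m}\Lambda|^2\lesssim\|\Lambda\|_t^2,\tag{13}$$
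where $\|\Lambda\|_t$ is the Hilbert tensor norm induced by $\|\cdot\|_t$. For $p=0,1,2$ and $k\ge p$, Gaussian integration by parts gives
$$\nabla^kf_t(y)[x_1,\dots,x_k]=\mathbb E\Big(\nabla^ph(y+\Gamma_t^{1/2}Z)[x_1,\dots,x_p]\ Q(x_{p+1}\otimes\dots\otimes x_k)\Big).\tag{14}$$
Use $p=1$ and $p=2$, condition on $Z$, and apply (8) and (13). For any random vector $U$, deterministic vectors $x_l$, and $2\le k\le4$, we obtain
$$|\mathbb E\nabla^kf_t(U)[x_1,\dots,x_k]|\lesssim\sigma(U)\,\|x_1\|_*\min(\|x_2\|_*,\|x_2\|_t)\prod_{l\ge3}\|x_l\|_t.\tag{15}$$
The arguments $x_l$ may be permuted freely.

A *modification at $T$* is a sum $U'=\sum_jc_jY_j$ with deterministic $c_j\in[0,1]$ and with $c_j=1$ for $j\notin N(T)$. Put
$$J_T=\sum_{j\in N(T)}(\pi_jr_j+|R_j|).$$

**Lemma 6.** *We have $d_c(U_t,N(0,\Sigma_t))\lesssim\Delta$ and $\sigma(U_t)\lesssim\Delta$. If $|T|\le4$ and $U'$ is a modification at $T$, then the conditional law of $U'$ given $X_T$ satisfies, almost surely,*
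$$\sigma(U'\mid X_T)\lesssim\Delta+K\,\mathbb E(J_T\mid X_T).$$

*Proof.* The first two claims follow from (3) and (9), applied to the system $(\pi_iy_i,R_i)$.

For the third, put $X_j'=\pi_jy_j\mathbf 1\{j\notin N(T)\}$ and $R_j'=c_jY_j-X_j'$. We check that these form a system under the conditional law. Let $|T'|\le4$ and $T''=T'\setminus N(T)$. Then $X'_{T'}$ is a function of $X_{T''}$. By symmetry of $\sim$, we have $T\cap N(T'')=\varnothing$.

Thus $X_{T''}$ is independent of the family $(X_j,R_j)_{j\notin N(T'')}$, and that family contains $X_T$. The independence therefore persists given $X_T$. The same family determines $(X_j',R_j')_{j\notin N(T')}$, which gives the required independence.

Conditioning on $X_T$ does not change the law of $(X_j,R_j)_{j\notin N(T)}$. So the $X_j'$ remain centred, and the new parameters satisfy
$$\beta'\le8\beta,\qquad\eta'\le\eta+\mathbb E(J_T\mid X_T).$$
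Since $\sum_{j\in N(T)}\pi_j\le4$, Hölder's inequality gives, under the original law,
$$\Big\|\sum_{j\in N(T)}\pi_jy_j\Big\|_{L^2}\le\sum_{j\in N(T)}\pi_j\|r_j\|_{L^3}\le4^{2/3}(8\beta)^{1/3}\le\tfrac14.$$
By Lemma 5, the new covariance is $\succeq I/16$. Now apply (3) and (9). ∎

### Step 4. A stopped expansion

Write $U=U_t$ and $f=f_t$. Let $\mathbf i$ be a chain of length $k\le3$, let $U'=\sum_jc_jY_j$ be a modification at $\mathbf i$, and put $U^\circ=\sum_{j\notin N(\mathbf i)}Y_j$.

Let $\Psi$ be a random $k$-tensor that depends only on $X_{\mathbf i}$ and on randomness independent of the system. Assume that $\Psi$ and all $\Psi\otimes Y_j$ are integrable. Let $\Psi^*$ be a copy of $\Psi$ independent of the system. Both $\Psi$ and $\Psi^*$ are independent of $U^\circ$. The fundamental theorem of calculus therefore gives
$$\begin{aligned}\mathbb E\langle\Psi,\nabla^kf(U')\rangle={}&\langle\mathbb E\Psi,\mathbb E\nabla^kf(U)\rangle\\&+\sum_{j\in N(\mathbf i)}c_j\int_0^1\mathbb E\big\langle\Psi\otimes Y_j,\nabla^{k+1}f(U^\circ+\lambda(U'-U^\circ))\big\rangle\,d\lambda\\&-\sum_{j\in N(\mathbf i)}\int_0^1\mathbb E\big\langle\Psi^*\otimes Y_j,\nabla^{k+1}f(U^\circ+\lambda(U-U^\circ))\big\rangle\,d\lambda.\end{aligned}\tag{16}$$
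We call the first term on the right *decoupled*. In the other terms, $\nabla^{k+1}f$ is evaluated at modifications at the chain $(\mathbf i,j)$.

Split $y_j=y_j^{\rm sm}+y_j^{\rm med}+y_j^{\rm lg}$ into small, medium and large parts:
$$y_j^{\rm sm}=\mathbf 1\{r_j^2\le\theta\}\sum_{n:\,g_n(t)\ge r_j^2}P_ny_j,\qquad y_j^{\rm med}=\mathbf 1\{r_j^2\le\theta\}\sum_{n:\,v_nt<r_j^2}P_ny_j,\qquad y_j^{\rm lg}=\mathbf 1\{r_j^2>\theta\}\,y_j.$$
By (10), $\|y_j^{\rm sm}\|_t\le1$.

Apply (16) with $\Psi=a_i$ to the first sum in (12). In each new factor substitute
$$Y_j=\pi_j\big(y_j^{\rm sm}+y_j^{\rm med}+y_j^{\rm lg}+R_j/\pi_j\big).$$
Apply (16) again only to the terms whose newest factor is $y_j^{\rm sm}$, and stop at fourth derivatives. The decoupled terms are as follows.

- At order one they vanish, because $\mathbb Ea_i=0$.
- At order two they sum to $\sum_{i\sim j}\pi_i\pi_j\langle\mathbb E(a_i\otimes y_j^{\rm sm}),\mathbb E\nabla^2f(U)\rangle$. This cancels the $y_j^{\rm sm}$ part of the second sum in (12). We write the rest of that sum by evaluating $(a_i,y_j^{\rm med},y_j^{\rm lg})$ on an independent copy of the system.
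- At order three they sum to $\langle\Theta_t,\mathbb E\nabla^3f(U)\rangle$ for a deterministic tensor $\Theta_t$, which we estimate in Step 6.

Hence $-\Phi'(t)$ equals $\langle\Theta_t,\mathbb E\nabla^3f(U)\rangle$ plus a bounded number of remainders of the form
$$\sum_{\mathbf i}\pi_{\mathbf i}\int c(\mathbf i,\lambda)\,\mathbb E\nabla^kf(U'_{\mathbf i,\lambda})[x_1,\dots,x_k]\,d\lambda.\tag{17}$$
Here $\mathbf i$ runs over chains of length $k\in\{2,3,4\}$ and $\lambda$ runs over a unit cube. The coefficient $c$ is deterministic with $|c|\le1$, and $U'_{\mathbf i,\lambda}$ is a modification at $\mathbf i$. We have $x_1=a_{i_1}$ and $x_l=y_{i_l}^{\rm sm}$ for $1<l<k$. The last factor is of one of three types:

- **(I)** $x_k=y_{i_k}^{\rm lg}$ or $x_k=R_{i_k}/\pi_{i_k}$;
- **(II)** $x_k=y_{i_k}^{\rm med}$;
- **(III)** $k=4$ and $x_4=y_{i_4}^{\rm sm}$.

Each $x_l$ is evaluated on the original system or on an independent copy. Which copy is used does not depend on $\mathbf i$, $\lambda$ or $t$.

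### Step 5. The remainders

**Type (I).** Apply (15) to a constant vector $U$, and use (11). The integrand of (17) is then $\lesssim|x_k|/\sqrt t$ in absolute value. By (1), the contribution to $\int_0^1|\Phi'|$ is
$$\lesssim\sum_j\pi_j\mathbb E\big(r_j\mathbf 1\{r_j^2>\theta\}\big)+\eta\le8\beta/\theta+\eta\lesssim\varepsilon+\eta.$$

For the other two types, let $\mathcal G$ be generated by $X_{\mathbf i}$ and the independent copies. The $x_l$ are $\mathcal G$-measurable. The conditional law of the original system given $\mathcal G$ is its conditional law given $X_{\mathbf i}$.

Put $\rho=\max_lr_{i_l}$, with each $r_{i_l}$ evaluated on the same copy as $x_l$. It does not depend on $t$. We shall find $\mathcal G$-measurable $\omega_t$, not depending on $\lambda$, such that
$$\big|\mathbb E\big(\nabla^kf(U')[x_1,\dots,x_k]\mid\mathcal G\big)\big|\lesssim\sigma(U'\mid X_{\mathbf i})\,\omega_t,\qquad\int_0^1\omega_t\,dt\lesssim w:=\min\Big(\frac{\rho^3}\varepsilon,\rho^2,\theta\Big).\tag{18}$$

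**Type (II).** By (15) we can take $\omega_t=\min(\|x_k\|_*,\|x_k\|_t)$. Write $r=r_{i_k}$. The factor $x_k$ vanishes unless $r^2\le\theta$. Since $v_n\varepsilon_n=2^n\varepsilon$,
$$\int_0^1\|x_k\|_*\,dt\le\sum_n\frac r{\varepsilon_n}\cdot\frac{r^2}{v_n}\le\frac{2r^3}\varepsilon,\qquad\int_0^1\|x_k\|_t\,dt\le\int_0^{r^2}\frac r{\sqrt t}\,dt=2r^2.$$
This proves (18).

**Type (III).** We take for $\omega_t$ the smaller of two bounds. Put $\bar\rho=\min(\rho,\sqrt\theta)$. For $l\ge2$ we have $|x_l|\le\bar\rho$ and $\|x_l\|_t\le1$. So (15) gives the first bound $\min(1,\bar\rho/\sqrt t)^3$, whose integral is at most $3\bar\rho^2$.

For the second bound, group the block components of $x_2\otimes x_3\otimes x_4$ by the least block index $n$ that occurs. The group for $n$ is
$$P_nx_2\otimes P_{\ge n}x_3\otimes P_{\ge n}x_4+P_{>n}x_2\otimes P_nx_3\otimes P_{\ge n}x_4+P_{>n}x_2\otimes P_{>n}x_3\otimes P_nx_4.$$
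The groups with $v_nt\ge1$ sum to a single tensor product, on whose factors $\|\cdot\|_t=|\cdot|$. For each other group, apply (15) with the minimum on the $P_n$ factor. This gives the bound
$$\|x_1\|_*\bigg[\rho^3+\sum_n\min\Big(\frac\rho{\varepsilon_n},\frac\rho{\sqrt{v_nt}}\Big)\min\Big(1,\frac{\rho^2}{v_nt}\Big)\bigg].$$
Substitute $s=v_nt$ and split the integral at $s=\rho^2$ and $s=\varepsilon_n^2$. The $n$-th summand has integral at most
$$\frac{\rho^3}{v_n\varepsilon_n}\Big(3+2\log_+\frac{\varepsilon_n}\rho\Big)\le2^{-n}\frac{\rho^3}\varepsilon\Big(3+2\log_+\frac\varepsilon\rho\Big).$$
By (11), $\|x_1\|_*\le\min(1,\rho/\varepsilon)^{3/20}$ for all $t$, and this absorbs the logarithm. Since $\varepsilon\le1$, the second bound has integral $\lesssim\rho^3/\varepsilon$. This proves (18).

**Summation.** By (18) and Lemma 6, each remainder of type (II) or (III) contributes to $\int_0^1|\Phi'|$ at most a constant times
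$$\Delta\sum_{\mathbf i}\pi_{\mathbf i}\mathbb Ew+K\sum_{\mathbf i}\pi_{\mathbf i}\mathbb E(wJ_{\mathbf i}).$$
By (1), the first sum is $\lesssim\beta/\varepsilon\le\theta$. For the second, use $\rho^2r_j\le\rho^3+r_j^3$ and apply (1) to the chains $(\mathbf i,j)$:
$$\sum_{\mathbf i}\pi_{\mathbf i}\mathbb E(wJ_{\mathbf i})\le\sum_{(\mathbf i,j)}\pi_{\mathbf i}\pi_j\,\mathbb E\big(\rho^2r_j+\theta|R_j|/\pi_j\big)\lesssim\beta+\theta\eta\le\theta(\varepsilon+\eta).$$
These remainders therefore contribute $\lesssim\theta\Delta$.

### Step 6. The cubic term

The tensor $\Theta_t$ is a sum of boundedly many tensors of the form
$$\sum_{\mathbf i}c_{\mathbf i}\pi_{\mathbf i}\,\mathbb E\big(a_{i_1}\otimes y_{i_2}^{\rm sm}\otimes y_{i_3}^{\rm sm}\big),\qquad|c_{\mathbf i}|\le1,$$
where some factors may be evaluated on independent copies. For $\mathbf n=(n_1,n_2,n_3)$, put
$$\Theta_{\mathbf n}=(P_{n_1}\otimes P_{n_2}\otimes P_{n_3})\Theta_t,\qquad\nu=n_1+n_2+n_3,\qquad v=v_{n_1}.$$
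Then $\Theta_{\mathbf n}=0$ unless $vt<1$, which we now assume.

For a $3$-tensor $\Lambda$, let $[\Lambda]_{\mathbf n}$ be the supremum of $|\Lambda[u_1,u_2,u_3]|$ over unit vectors $u_l\in H_{n_l}$. Hölder's inequality, with (1), (5) and (10), gives
$$|\langle\Theta_{\mathbf n},\Lambda\rangle|\lesssim v\beta\,[\Lambda]_{\mathbf n},\qquad[\Theta_{\mathbf n}]_{\mathbf n}\lesssim v\prod_{l=1}^3(2^{-30n_l}\beta)^{1/3}=v\beta\,2^{-10\nu}.\tag{19}$$
Taking $\Lambda=\Theta_{\mathbf n}$ yields the Hilbert–Schmidt bound
$$|\Theta_{\mathbf n}|\lesssim v\beta\,2^{-5\nu}.\tag{20}$$

We bound $F_{\mathbf n}(t)=|\langle\Theta_{\mathbf n},\mathbb E\nabla^3f_t(U_t)\rangle|$ in three ways. Assume $n_2\le n_3$; otherwise exchange the roles of the last two slots.

**(a)** Use (19), and (15) with $\|\cdot\|_*$ on slots two and three:
$$F_{\mathbf n}(t)\lesssim\frac{\Delta v\beta}{\varepsilon_{n_2}\varepsilon_{n_3}\sqrt{vt}}\le\frac{\Delta\beta\,2^{8\nu}}{\varepsilon^2\sqrt t}.$$

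**(b)** Use (14) with $p=1$ on slot two. Let $e$ run over an orthonormal basis of $H_{n_2}$. By (8) and Cauchy–Schwarz,
$$|\langle\Theta_{\mathbf n},\nabla^3f_t(y)\rangle|\lesssim\frac1{\varepsilon_{n_2}}\mathbb E\bigg[\mathbf 1_S(y+\Gamma_t^{1/2}Z)\Big(\sum_eQ(\Theta_{\mathbf n}[\cdot,e,\cdot])^2\Big)^{1/2}\bigg].$$
Put $y=U_t$ and condition on $Z$. Lemma 6, (13) and (20) give
$$F_{\mathbf n}(t)\lesssim\frac{\Delta|\Theta_{\mathbf n}|}{\varepsilon_{n_2}\sqrt v\,t}\lesssim\frac{\Delta\beta}{\varepsilon t}2^{4.5n_1+8n_2-5\nu}\le\frac{\Delta\beta}{\varepsilon t}2^{-\nu/2}.$$
The last step uses $8n_2\le4(n_2+n_3)$.

**(c)** Use (14) with $p=0$. The function $h$ takes values in $[0,1]$ and has convex superlevel sets. By Lemma 6, replacing $U_t$ by an $N(0,\Sigma_t)$ vector therefore costs $\lesssim\Delta\,\mathbb E|Q(\Theta_{\mathbf n})|\lesssim\Delta\|\Theta_{\mathbf n}\|_t$.

Since $\Sigma_t+\Gamma_t=I$, the resulting Gaussian term is $\langle\Theta_{\mathbf n},\nabla^3(h*\varphi)(0)\rangle$. By Hermite orthogonality its absolute value is at most $\sqrt6\,|\Theta_{\mathbf n}|$. Also $\|\Theta_{\mathbf n}\|_t\le v^{-1/2}t^{-3/2}|\Theta_{\mathbf n}|$. Hence
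$$F_{\mathbf n}(t)\lesssim\Delta\beta\,2^{-\nu/2}t^{-3/2}+v\beta\,2^{-5\nu}.$$

Use (a) for $t\le2^{-18\nu}\varepsilon^2$, (b) for $2^{-18\nu}\varepsilon^2<t\le\varepsilon^2$, and (c) for $\varepsilon^2<t<1/v$. Since $\beta/\varepsilon\le\theta$,
$$\int_0^1F_{\mathbf n}(t)\,dt\lesssim\theta\Delta(1+\nu)2^{-\nu/2}+\beta\,2^{-5\nu}.$$
The sum over $\mathbf n$ is $\lesssim\theta\Delta+\beta$. Together with Step 5, this proves
$$|\mathbb Eh(U_0)-\Phi(1)|\lesssim\varepsilon+\eta+\theta\Delta.\tag{21}$$

### Step 7. The endpoint

At $t=1$ we have $\|\cdot\|_t=|\cdot|$. By (13) and (14) with $p=0$,
$$|\nabla^kf_1(y)[x_1,\dots,x_k]|\lesssim\prod_l|x_l|\qquad(k\le3).$$
Let $\bar U=\sum_i\pi_iy_i$ at $t=1$. Then $|\Phi(1)-\mathbb Ef_1(\bar U)|\lesssim\eta$. Also $\mathbb Ef_1(\Sigma_1^{1/2}Z)=\mathbb Eh(Z)$.

What remains is the standard smooth-function estimate. Put $\phi_s(y)=\mathbb Ef_1(sy+\sqrt{1-s^2}\,\Sigma_1^{1/2}Z)$. Then
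$$s\frac d{ds}\mathbb E\phi_s(\bar U)=\mathbb E\nabla\phi_s(\bar U)[\bar U]-\langle\Sigma_1,\mathbb E\nabla^2\phi_s(\bar U)\rangle.$$
Apply (16) with $f=\phi_s$ and all $R_j=0$, first to $\Psi=y_i$ and then to $\Psi=y_i\otimes y_j$. The decoupled terms cancel the covariance term. By (1) and Hölder's inequality, the remaining terms are $\lesssim s^3\beta$.

Integrating over $s\in(0,1)$ gives $|\Phi(1)-\mathbb Eh(Z)|\lesssim\eta+\beta$. With (21), this proves (7), and hence (4) and Theorem 4. ∎

## 4. Proofs of Theorem 1 and the corollaries

**Proof of Theorem 1.** Let $\ell$ be the sum on the right-hand side. We may assume $\ell\le1/18$. Put
$$R_i=X_i\mathbf 1\{|X_i|>\pi_i\}-\mathbb E\big(X_i\mathbf 1\{|X_i|>\pi_i\}\big),\qquad\bar X_i=X_i-R_i.$$
Then $(\bar X_i,R_i)$ is a system with $|\bar X_i|\le2\pi_i$, $\beta\le8\ell$ and $\eta\le2\ell$. By (2), $\mathbb E|\sum_iR_i|^2\le\ell$. Its covariance $\bar\Sigma$ satisfies, in Hilbert–Schmidt norm,
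$$|I-\bar\Sigma|\le2\sum_{i\sim j}\mathbb E\big(|\bar X_i||R_j|\big)+\mathbb E\Big|\sum_iR_i\Big|^2\le4\eta+\ell\le9\ell\le\tfrac12.$$
Theorem 4, applied after multiplication by $\bar\Sigma^{-1/2}$, gives $d_c(W,N(0,\bar\Sigma))\lesssim\ell$.

Let $\lambda_k\in[\frac12,\frac32]$ be the eigenvalues of $\bar\Sigma$. The relative entropy of $N(0,\bar\Sigma)$ with respect to $N(0,I)$ is
$$\tfrac12\sum_k(\lambda_k-1-\log\lambda_k)\le|I-\bar\Sigma|^2.$$
By Pinsker's inequality, the total variation distance between these Gaussians is $\lesssim\ell$. This proves the first claim. For the second, take $\pi_i=1/q$ and use $\min(x^2,x^3)\le x^p$. ∎

**Proof of Corollary 2.** Discard the indices with $m_i=0$. Apply Theorem 1 with $\pi_i=m_i/\max_l\sum_{j\sim l}m_j$. ∎

**Proof of Corollary 3.** Constants here may depend on $k$ and $p$. We may assume that $n$ is large and $d\le\sqrt n$.

The count $L_v$ is the number of $(k+1)$-cliques containing $v$. For each $(k+1)$-set $\tau\subset[n]$ that meets $[d]$, let $I_\tau$ indicate that $\tau$ is a clique. Let $b_\tau\in\{0,1\}^d$ be the indicator vector of $\tau\cap[d]$. Then
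$$L-\mathbb EL=\sum_\tau(I_\tau-\mathbb EI_\tau)\,b_\tau.$$
There are at most $dn^k$ summands, each of norm at most $\sqrt{k+1}$. Joining two sets when they share at least two vertices gives a dependency graph with $q=O(n^{k-1})$.

For $v\le d<w$, let $\chi_{vw}$ be the standardised indicator of the edge $vw$. These variables are orthonormal. Put $c=p^{\binom{k+1}2}\sqrt{(1-p)/p}$. For $u\in\mathbb R^d$, counting the sets $\tau$ that contain $v$ and $w$ gives
$$\operatorname{Cov}(\langle L,u\rangle,\chi_{vw})=c\bigg[\binom{n-3}{k-1}u_v+\binom{n-3}{k-2}\sum_{v'\le d}u_{v'}\bigg],$$
where the second binomial coefficient is zero if $k=1$. The all-ones matrix is positive semidefinite, so Bessel's inequality gives
$$\operatorname{Var}\langle L,u\rangle\ge c^2(n-d)\binom{n-3}{k-1}^2|u|^2\ge c'n^{2k-1}|u|^2$$
for some $c'>0$. Theorem 1 now bounds the convex distance by
$$O\big(n^{2k-2}\cdot dn^k\cdot n^{-3(2k-1)/2}\big)=O(d/\sqrt n).\qquad∎$$
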